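# The spectrum of a Drury–Arveson quotient module, without the corona theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didas, Eschmeier, Hartz and Scherer determined the Taylor spectrum of every finite-multiplicity quotient of the Drury–Arveson space. We give a short, self-contained proof of their theorem. One kernel identity replaces the theory of characteristic functions, and the one-variable Cauchy–Pompeiu formula replaces the Costea–Sawyer–Wick corona theorem. We also show that a conjecture left open in their paper fails in dimension $d\ge4$.

## 1. The theorem and what is new

Let $B$ be the open unit ball of $\mathbb C^d$. The Drury–Arveson space $H^2_d$ has reproducing kernel $k_w(z)=(1-\langle z,w\rangle)^{-1}$. Its monomials are orthogonal, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Write $\mathcal M$ for its multiplier algebra.

Let $\mathcal D$ be a finite-dimensional Hilbert space, and let $S_i$ be multiplication by $z_i$ on $\mathcal H=H^2_d(\mathcal D)$. Let $M\subset\mathcal H$ be a closed subspace invariant under all $S_i$. We identify the quotient tuple on $\mathcal H/M$ with
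$$T_i=P_QS_i|_Q,\qquad Q=M^\perp .$$

By McCullough and Trent [MT], $M=\theta H^2_d(\mathcal E)$ for some Hilbert space $\mathcal E$ and some *inner* multiplier $\theta:B\to L(\mathcal E,\mathcal D)$. This means that $M_\theta M_\theta^*=P_M$. Fix any such $\theta$. It is *surjective at* $\lambda\in\overline B$ if it extends holomorphically to an open set containing $B\cup\{\lambda\}$ and $\theta(\lambda)\mathcal E=\mathcal D$. Put
$$I(M)=\{f\in\mathcal M: f\mathcal H\subset M\},\qquad \operatorname{AZ}(f)=\{\lambda\in\overline B:\liminf_{z\to\lambda}|f(z)|=0\}.$$

The Taylor spectrum $\sigma(T)$ is the set of $\lambda\in\mathbb C^d$ at which the Koszul complex of $T-\lambda$ is not exact. It contains the right spectrum
$$\sigma_r(T)=\Big\{\lambda:\sum_i(T_i-\lambda_i)Q\ne Q\Big\}.$$

**Theorem** ([DEHS, Theorems 1 and 2]).
$$\sigma(T)=\sigma_r(T)=\{\lambda\in\overline B:\theta\text{ is not surjective at }\lambda\}=\bigcap_{f\in I(M)}\operatorname{AZ}(f).$$

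**Earlier work.** The case $d=1$ belongs to the Sz.-Nagy–Foiaş theory. For $\mathcal D=\mathbb C$, Gleason, Richter and Sundberg [GRS] found the spectrum inside $B$, and Clouâtre and Timko [CT] obtained the description by approximate zero sets. The full theorem is from [DEHS]. Jindal and Kumar [JK] recently gave a version for other complete Pick kernels, again using characteristic functions and the corona property. All previous proofs known to me rest on the corona theorem for $\mathcal M$, the main result of the fifty-page paper [CSW].

**What is new.** The proof below is a single cycle of four implications. It keeps the determinant trick of [DEHS] and replaces the other main steps as follows.

| Step | Tools in [DEHS] | Here |
|---|---|---|
| Lower bound for $\sigma(T)$ in $B$ | Greene's theorem (resolutions and a double complex) | Evaluation at $\lambda$ |
| Lower bound on $\partial B$ | Characteristic functions, spectral mapping, uniqueness of minimal dilations and of inner multipliers | The kernel identity (4) |
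| $\sigma(T)=\sigma_r(T)$ | A general theorem on boundary spectra | No separate step |
| Upper bound | The corona theorem | The two division statements below |

**Lemma 1** (Gleason's problem; known, see [GRS] or [H1, Proposition 8.5]). *If $f\in\mathcal M$ and $\lambda\in B$, then $f-f(\lambda)=\sum_i(z_i-\lambda_i)g_i$ with $g_i\in\mathcal M$.*

**Proposition 2.** *If $f\in\mathcal M$, $\lambda\in\partial B$ and $\lambda\notin\operatorname{AZ}(f)$, then*
$$H^2_d=fH^2_d+(1-\langle z,\lambda\rangle)H^2_d .$$

Section 2 deduces the theorem from these two statements. Proposition 2 is a special case of the corona theorem, so a reader willing to quote [CSW] can stop there. Section 3 gives a new, elementary proof of Proposition 2. The appendix recalls the short standard proofs of Lemma 1 and of the existence of $\theta$, so the whole argument uses only textbook facts. Section 4 contains the counterexample and is not part of the proof.

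## 2. Proof of the theorem

Let $E_z:\mathcal H\to\mathcal D$ be evaluation at $z\in B$. Testing on kernel functions gives
$$\sum_iS_iS_i^*=1-E_0^*E_0. \tag{1}$$
Thus $S$ and $T$ are row contractions, and $z\cdot S^*:=\sum z_iS_i^*$ has norm at most $|z|$. Multiplying (1) on the left by $E_z$ gives $E_z(z\cdot S^*)=E_z-E_0$, that is,
$$E_z=E_0(1-z\cdot S^*)^{-1}. \tag{2}$$

We use the usual criterion that $\lambda\notin\sigma(T)$ whenever
$$\sum_i(T_i-\lambda_i)X_i=1\quad\text{for some operators $X_i$ commuting with all $T_j$}. \tag{3}$$
Indeed, $\sum_i X_i\otimes(e_i\wedge\cdot\,)$ is then a contracting homotopy of the Koszul complex.

In particular, put $A=\sum\bar\lambda_iT_i$. If $|\lambda|^2-A$ is invertible, then (3) holds with $X_i=\bar\lambda_i(A-|\lambda|^2)^{-1}$. Since $\|A\|\le|\lambda|$, this shows that $\sigma(T)\subset\overline B$.

It remains to prove that the following are equivalent for $\lambda\in\overline B$:

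- **(a)** $\lambda\notin\sigma(T)$;
- **(b)** $\lambda\notin\sigma_r(T)$;
- **(c)** $\theta$ is surjective at $\lambda$;
- **(d)** $\lambda\notin\operatorname{AZ}(f)$ for some $f\in I(M)$.

**(a) ⇒ (b)** holds by definition.

**(b) ⇒ (c).** Condition (b) says that $\mathcal H=M+\sum(z_i-\lambda_i)\mathcal H$. If $|\lambda|<1$, evaluation at $\lambda$ gives $\mathcal D=\theta(\lambda)\mathcal E$.

Let $|\lambda|=1$. The row operator $T-\lambda$ is onto, so there is $c>0$ such that, for all $x\in Q$,
$$c\|x\|^2\le\sum_i\|(T_i^*-\bar\lambda_i)x\|^2\le2\operatorname{Re}\langle(1-\lambda\cdot T^*)x,x\rangle .$$
The second inequality follows by expanding the squares and using $\sum\|T_i^*x\|^2\le\|x\|^2$. Hence $1-\lambda\cdot T^*$ is invertible. By (2) and $T_i^*=S_i^*|_Q$, the function
$$\gamma(z):=E_z|_Q=E_0(1-z\cdot T^*)^{-1}$$
extends holomorphically to an open set containing $B\cup\{\lambda\}$.

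Since $P_Q=1-M_\theta M_\theta^*$, for $z,w\in B$ we have
$$1-\theta(z)\theta(w)^*=(1-\langle z,w\rangle)\,\gamma(z)\gamma(w)^*. \tag{4}$$
In terms of the row $\Gamma(z)=[\,1,\ z_1\gamma(z),\dots,z_d\gamma(z)\,]$, this reads
$$\Gamma(z)\Gamma(w)^*=\theta(z)\theta(w)^*+\gamma(z)\gamma(w)^* .$$
So the assignment $\Gamma(w)^*\xi\mapsto\theta(w)^*\xi$, for $w\in B$ and $\xi\in\mathcal D$, extends to a linear contraction $W:\mathcal D\oplus Q^d\to\mathcal E$. Thus $\theta(z)=\Gamma(z)W^*$, and $\theta$ extends holomorphically wherever $\gamma$ does. Letting $z=w\to\lambda$ in (4) gives $\theta(\lambda)\theta(\lambda)^*=1$.

**(c) ⇒ (d).** This is the determinant trick of [DEHS]. Choose $J:\mathcal D\to\mathcal E$ with $\theta(\lambda)J=1$. Then $\Theta=\theta J$ is a square matrix over $\mathcal M$, and $f=\det\Theta$ tends to $1$ at $\lambda$. By Cramer's rule, $fh=\theta J\operatorname{adj}(\Theta)h\in M$ for all $h\in\mathcal H$. So $f\in I(M)$.

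**(d) ⇒ (a).** The space $M=\theta H^2_d(\mathcal E)$ is invariant under $\mathcal M$. Hence $g\mapsto g(T):=P_QM_g|_Q$ is a homomorphism on $\mathcal M$, and $f(T)=0$. If $|\lambda|<1$, then $f(\lambda)\ne0$, and Lemma 1 gives (3) with $X_i=-g_i(T)/f(\lambda)$.

If $|\lambda|=1$, apply Proposition 2 in each coordinate to get $\mathcal H=M+(1-\langle z,\lambda\rangle)\mathcal H$. Thus $1-A$ is onto. It is also injective, because the contraction $A$ has the same fixed vectors as $A^*$. So $1-A$ is invertible, and again (3) holds. ∎

## 3. Proof of Proposition 2

Given $h\in H^2_d$, we form $h/f$ near $\lambda$. We split this quotient into a function $g\in H^2_d$ and a function holomorphic across $\lambda$. After adjusting $g$ by a polynomial, we can divide $h-fg$ by $1-\langle z,\lambda\rangle$.

By unitary invariance, assume $\lambda=(1,0,\dots,0)$. Then
$$|z-\lambda|^2\le2|1-z_1|\qquad(z\in B). \tag{5}$$
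So we can fix $\delta\in(0,1)$ such that $|f|$ is bounded below on
$$\Omega=\{z\in B:|z_1-1|<4\delta\}.$$
A function on $\Omega$ *extends across $\lambda$* if, for some ball $U$ centred at $\lambda$, it agrees on $B\cap U$ with a function holomorphic on $U$.

Put
$$R=\sum_i z_i\partial_i,\qquad L=(1+R)^d,\qquad d\mu=(1-|z|^2)^d\,dV,$$
where $dV$ is Lebesgue measure. The monomials are orthogonal in $L^2(B,\mu)$, they satisfy $Rz^\alpha=|\alpha|z^\alpha$, and
$$\int_B|z^\alpha|^2d\mu=\frac{\pi^d\,d!\,\alpha!}{(|\alpha|+2d)!}\asymp(1+|\alpha|)^{-2d}\,\frac{\alpha!}{|\alpha|!}.$$
This gives the familiar description of $H^2_d$: for $h$ holomorphic on $B$,
$$h\in H^2_d\iff Lh\in L^2(B,\mu)\iff R^jh\in L^2(B,\mu)\ \text{ for }0\le j\le d. \tag{6}$$

The next lemma uses the classical method of cutting off and correcting (compare [Ga]), with a weighted Cauchy kernel of the kind used in [BA].

**Lemma 3.** *If $F\in L^2(\Omega,\mu)$ is holomorphic, there is a holomorphic $G\in L^2(B,\mu)$ such that $F-G$ extends across $\lambda$.*

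*Proof.* Write $z=(\zeta,w)\in\mathbb C\times\mathbb C^{d-1}$ and expand $F=\sum_\alpha F_\alpha(\zeta)w^\alpha$. Each $F_\alpha$ is holomorphic on $\{\zeta\in\mathbb D:|\zeta-1|<4\delta\}$. Set it equal to $0$ on the rest of the unit disc $\mathbb D$. Let
$$m=m(\alpha)=|\alpha|+2d,\qquad \|\phi\|_m^2=\int_{\mathbb D}|\phi(\eta)|^2(1-|\eta|^2)^{m-1}dA(\eta).$$
Integrating first in $w$ gives
$$\int_\Omega|F|^2d\mu=\sum_\alpha c_\alpha\|F_\alpha\|_m^2,\qquad c_\alpha=\int_{|w|<1}|w^\alpha|^2(1-|w|^2)^d\,dV(w). \tag{7}$$
(For $d=1$ there is one term, and $c_0=1$.) Restricting the last integral to the set where every $|w_j|$ lies in $[\frac1{4d},\frac1{2d}]$ shows that $c_\alpha\ge c^{|\alpha|+1}$ for some $c>0$.

Choose a smooth $\chi:\mathbb C\to[0,1]$ with $\chi(\eta)=1$ for $|\eta-1|\le2\delta$ and $\chi(\eta)=0$ for $|\eta-1|\ge3\delta$. Let $G_\alpha$ be the orthogonal projection of $\chi F_\alpha$, in the norm $\|\cdot\|_m$, onto the holomorphic functions:
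$$G_\alpha(\zeta)=\frac m\pi\int_{\mathbb D}\chi(\eta)F_\alpha(\eta)\frac{(1-|\eta|^2)^{m-1}}{(1-\zeta\bar\eta)^{m+1}}\,dA(\eta).$$
Then $\|G_\alpha\|_m\le\|F_\alpha\|_m$. By the computation in (7), the orthogonal series $G=\sum G_\alpha(\zeta)w^\alpha$ converges in $L^2(B,\mu)$. It therefore converges locally uniformly, and $G$ is holomorphic.

To compare $F$ with $G$, fix $\zeta\in\mathbb D$ and put $t(\eta)=(1-|\eta|^2)/(1-\zeta\bar\eta)$. Then
$$t(\zeta)=1,\qquad \bar\partial t=\frac{\zeta-\eta}{(1-\zeta\bar\eta)^2}.$$
Apply the Cauchy–Pompeiu formula to $\phi=\chi F_\alpha t^m$ on discs $|\eta|<r$. Since $\phi/(1-|\eta|)$ is integrable on $\mathbb D$, the boundary term tends to $0$ along some sequence $r\to1$. We obtain
$$\chi(\zeta)F_\alpha(\zeta)=\frac1\pi\int_{\mathbb D}\frac{\bar\partial\phi}{\zeta-\eta}\,dA=G_\alpha(\zeta)+r_\alpha(\zeta),$$
where
$$r_\alpha(\zeta)=\frac1\pi\int_{\mathbb D}\frac{F_\alpha(\eta)\,\bar\partial\chi(\eta)}{\zeta-\eta}\Big(\frac{1-|\eta|^2}{1-\zeta\bar\eta}\Big)^m dA(\eta).$$

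Only points with $|\eta-1|\ge2\delta$ contribute to this integral. For such $\eta$ and any $\zeta\in\mathbb C$ with $|\zeta-1|<\delta$, both $|\zeta-\eta|$ and $|1-\zeta\bar\eta|$ are at least $\delta$. So $r_\alpha$ is holomorphic on the whole disc $|\zeta-1|<\delta$. On that disc, Cauchy–Schwarz, (7) and the bound on $c_\alpha$ give
$$|r_\alpha|\le C\delta^{-m-1}\|F_\alpha\|_m\le K^{|\alpha|+1},$$
with $C$ and $K$ independent of $\alpha$. Hence $\sum r_\alpha(\zeta)w^\alpha$ is holomorphic on the polydisc $|\zeta-1|<\delta$, $|w_j|<1/K$. It equals $F-G$ where this polydisc meets $B$. ∎

*Proof of Proposition 2.* Let $h\in H^2_d$, and put $u=h/f$ on $\Omega$.

**Step 1: $Lu\in L^2(\Omega,\mu)$.** For $a\in\Omega$, the function $(1-f/f(a))^{d+1}u$ vanishes to order at least $d+1$ at $a$. Since $L$ has order $d$, applying $L$ and evaluating at $a$ gives $0$. Expanding the power, we get
$$Lu=-\sum_{j=1}^{d+1}\binom{d+1}{j}(-f)^{-j}\,L(f^{j-1}h)\quad\text{on }\Omega.$$
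This is the quotient formula of Cao, He and Zhu [CHZ]. Since $1/f$ is bounded on $\Omega$ and $f^{j-1}h\in H^2_d$, the claim follows from (6).

**Step 2: there is $g\in H^2_d$ such that $v=u-g$ extends across $\lambda$.** Apply Lemma 3 to $F=Lu$. Define $g$ by dividing the degree $n$ homogeneous part of $G$ by $(n+1)^d$. Then $Lg=G$, so $g\in H^2_d$ by (6), and $Lv=F-G$ extends across $\lambda$.

Suppose $\phi$ is holomorphic on $\Omega$ and $\psi=(1+R)\phi$ extends across $\lambda$. Then so does $\phi$, by the identity
$$\phi(z)=r\phi(rz)+\int_r^1\psi(sz)\,ds,$$
with $r<1$ fixed close to $1$ and $z$ near $\lambda$. Using this $d$ times shows that $v$ extends across $\lambda$.

**Step 3: division.** Adding a Taylor polynomial of $v$ to $g$, we may assume that $v$ vanishes to order at least $2d+2$ at $\lambda$. It remains to show that
$$q=\frac{h-fg}{1-z_1}\in H^2_d .$$

Let $U$ be a small ball centred at $\lambda$. On $B\cap U$ we have $q=f\cdot v/(1-z_1)$, and $f\in H^2_d$. There, each derivative of $v/(1-z_1)$ of order at most $d$ is a sum of terms of size
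$$O\big(|z-\lambda|^{2d+2-i}\,|1-z_1|^{-1-j}\big),\qquad i+j\le d.$$
These terms are bounded, by (5). On $B\setminus U$, each derivative of $1/(1-z_1)$ is bounded, again by (5), and $h-fg\in H^2_d$.

So on each of the two sets, $q$ is an element of $H^2_d$ times a function whose derivatives of order at most $d$ are bounded. The Leibniz rule and (6) give $q\in H^2_d$. ∎

This completes the proof of the theorem.

## 4. A complement: $\|\theta(z)\|$ does not detect the spectrum

Let $\mathcal D=\mathbb C$. The paper [DEHS] leaves open the conjecture, attributed there to Gleason, Richter and Sundberg, that
$$\sigma(T)\cap\partial B=\{\lambda\in\partial B:\liminf_{z\to\lambda}\|\theta(z)\|=0\}.$$
It is false for $d\ge4$. I have not found the following observation in the literature. Write $z\cdot w=\sum z_iw_i$.

**Proposition 4.** *Let $d\ge4$, $p(z)=1-z\cdot z$ and $M=\overline{pH^2_d}$. Then $\inf_{z\in B}\|\theta(z)\|>0$, but $\sigma(T)$ is a nonempty subset of $\partial B$.*

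*Proof.* For $f\in I(M)$ we have $f(z)\|k_z\|^2=\langle fk_z,P_Mk_z\rangle$. Since $\|P_Mk_z\|=\|\theta(z)\|\,\|k_z\|$, it follows that
$$|f(z)|\le\|f\|_{\mathcal M}\,\|\theta(z)\|.$$

Composition with an automorphism of $B$ preserves the multiplier norm (see [H2]). For $a\in B\cap\mathbb R^d$, let $\varphi_a$ be the standard involution of $B$. The identity [Ru, Theorem 2.2.2(iii)] with $w=\bar z$ gives
$$f_a:=p\circ\varphi_a=\frac{(1-|a|^2)\,p}{(1-a\cdot z)^2}.$$
Hence $f_a\in I(M)$ and $\|f_a\|_{\mathcal M}=\|p\|_{\mathcal M}$.

Given $z=x+iy\in B$ with $x,y\in\mathbb R^d$, put $\varepsilon=|p(z)|\in(0,2)$. Comparing
$$p(z)=1-|x|^2+|y|^2-2i\,x\cdot y\quad\text{with}\quad 1-x\cdot z=1-|x|^2-i\,x\cdot y$$
shows that $|1-x\cdot z|\le\varepsilon$. For $a=(1-\varepsilon/2)x$ we therefore have $|1-a\cdot z|\le3\varepsilon/2$ and $1-|a|^2\ge\varepsilon/2$. Thus $|f_a(z)|\ge2/9$, and
$$\|\theta(z)\|\ge\frac{2}{9\|p\|_{\mathcal M}}\qquad(z\in B).$$
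By the theorem, $\sigma(T)\subset\partial B$.

By [APRSS], a function in $H^2_d\cap C(\overline B)$ is not cyclic if its zero set on $\partial B$ contains a smoothly embedded three-dimensional cube. The polynomial $p$ vanishes on the real unit sphere, which has dimension $d-1\ge3$. So $Q\ne0$, and the Taylor spectrum of a commuting tuple on a nonzero space is nonempty [Ta]. ∎

## Appendix: the two standard facts

These arguments are well known; see [MT] and [AM, Chapter 8].

**Existence of $\theta$.** The row $[S_1P_M,\dots,S_dP_M]$ is a contraction with range in $M$, so $\Delta=P_M-\sum S_iP_MS_i^*\ge0$. The function $\theta(z)=E_z\Delta^{1/2}$ satisfies $k_w(z)\theta(z)\theta(w)^*=E_zP_ME_w^*$. Hence $\theta$ is a multiplier and $M_\theta M_\theta^*=P_M$.

**Proof of Lemma 1.** Take $\mathcal D=\mathbb C$ and assume $f(\lambda)=0$. Let $\Phi(z)=[z_1-\lambda_1,\dots,z_d-\lambda_d]$. By (1) and (2),
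$$\sum_i(S_i-\lambda_i)S_i^*(1-\lambda\cdot S^*)^{-1}=1-E_0^*E_\lambda .$$
Multiplying on the right by $M_f$ gives $M_f=M_\Phi X$ with $X$ bounded. After scaling $f$, we can therefore write $M_\Phi M_\Phi^*-M_fM_f^*=Y^2$ with $Y\ge0$. The assignment
$$(\bar w-\bar\lambda,\ \bar w\otimes Yk_w)\mapsto(\overline{f(w)},\ Yk_w)\qquad(w\in B)$$
then preserves inner products. It extends to a contraction
$$V:\mathbb C^d\oplus(\mathbb C^d\otimes H^2_d)\to\mathbb C\oplus H^2_d.$$

For $w\in B$ and $\xi\in\mathbb C^d$, the equation $V(\xi,\bar w\otimes x)=(a,x)$ has a unique solution $(a,x)$, because $|w|<1$. The solution is linear in $\xi$. Denote it by $(\overline{g_i(w)},x_{i,w})$ when $\xi=e_i$. Taking $\xi=\bar w-\bar\lambda$ gives $f(w)=\sum(w_i-\lambda_i)g_i(w)$.

Since $V$ is a contraction, the kernel
$$1-g_i(z)\overline{g_i(w)}-(1-\langle z,w\rangle)\langle x_{i,w},x_{i,z}\rangle$$
is positive. Multiplying by $k_w(z)$ and adding $\langle x_{i,w},x_{i,z}\rangle$ shows that $(1-g_i(z)\overline{g_i(w)})k_w(z)$ is positive. So $g_i\in\mathcal M$. ∎
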